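\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The size of the set of non-computable Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact size of the set of parameters whose Julia sets are not computable. In the quadratic family its Hausdorff $h$-measure is zero if $\int_0^1 h(t)\log(1/t)\,dt/t$ converges, and is not $\sigma$-finite otherwise. For every computable $h$ of the second kind we construct a computable Cantor set of positive $h$-measure which consists entirely of such parameters. The law extends to all non-degenerate holomorphic families of rational maps.
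\end{abstract}
\maketitle
\tableofcontents

\section{Foreword}

Some Julia sets cannot be drawn by a computer. Let $\cN$ be the set of all $c\in\CC$ for which no algorithm computes $J(z^2+c)$, even with access to arbitrarily good approximations of $c$. Braverman and Yampolsky proved in \cite{BY1} that $\cN$ is not empty. In \cite{BY2} they showed that it contains computable points, by realizing every right-computable number in the admissible range as the conformal radius of a Siegel disk with a computable rotation angle. The theory is developed further in \cite{BY3,BY4}.

How large is $\cN$? It was observed in \cite{BY1} that the corresponding set of rotation angles has zero length, and it was asked whether its Hausdorff dimension is positive. The known constructions produce one parameter at a time, and we are not aware of any lower bound beyond uncountability. We give a complete answer, in the form of a zero--infinity law of Jarn\'\i k's type \cite{Jar}. For a gauge function $h$ (see \S\ref{sec:back} for definitions) put
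$$\cI(h)=\int_0^1 h(t)\log\frac1t\;\frac{dt}{t}=\int_0^\infty x\,h(e^{-x})\,dx.$$
After preliminary work in \S\ref{sec:prelim}, we prove the positive half of the law in \S\ref{sec:pos}:

\medskip\noindent
{\it If $\cI(h)<\infty$, then $\cN$ has zero Hausdorff $h$-measure.}

\medskip\noindent
In particular, $\cN$ has dimension zero. In \S\ref{sec:neg} we prove the converse, and replace the computable point of \cite{BY2} with a computable set which is as large as the first statement permits:

\medskip\noindent
{\it If $\cI(h)=\infty$, then the Hausdorff $h$-measure of $\cN$ is not $\sigma$-finite. If $h$ is also computable, then $\cN$ contains a computable Cantor set of positive $h$-measure.}

\medskip\noindent
This comes from a realization theorem for functions rather than numbers. Every right-computable function of the angle, with values in the admissible range, agrees with the conformal radius on a computable Cantor set of this size (Theorem~\ref{thm:real}). Both halves of the law are proved for general families, with Herman rings allowed:

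\medskip\noindent
{\it Consider a holomorphic family of rational maps with $k+1$ complex parameters, which has bifurcations and is non-degenerate; for instance, all polynomials or all rational maps of a given degree. For the gauge $t^{2k}h(t)$, the Hausdorff measure of the set of maps with non-computable Julia sets is zero if $\cI(h)<\infty$, and is not $\sigma$-finite if $\cI(h)=\infty$.}

\medskip\noindent
In \S\ref{sec:interpret} we discuss what these results mean. One consequence is that $\cN$ has positive logarithmic capacity, so a Brownian path in the parameter plane almost surely meets it.

The idea of shrinking a Siegel disk by inserting large digits into a continued fraction is taken from \cite{ABC,BY1,BY2}. The construction in \cite{BY2} relies on the continuity theorem of Buff and Ch\'eritat \cite{BC} and on the geometry of bounded type Siegel disks. We use instead an explicit form of Risler's linearization theorem \cite{Ris}, which applies to any rational map. We also need the necessity of the Brjuno condition. For our results on quadratics, Yoccoz's theorem \cite{Yoc} suffices. For general families we rely on the recent preprints of Geyer \cite{Gey} and Okuyama \cite{Oku}. The closest metric result is due to Bazarbaev and Rakhimov \cite{BR}, who found the critical exponent $2$ for the set of non-Brjuno numbers in the scale $(\log 1/t)^{-s}$. We compare the two problems in \S\ref{sec:interpret}.

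\section{Background on computability and Julia sets}
\label{sec:back}

\subsection{Computability}
We work in the model of \cite[\S2]{BY2}. An \emph{oracle} for a number supplies rational approximations of any requested precision. A compact set is \emph{computable} if a Turing machine, given $n$, outputs a finite union of rational disks within Hausdorff distance $2^{-n}$ from it. On the sphere we use the spherical metric. The Julia set $J(f)$ of a rational map $f$ is called computable if it is computed by some machine with an oracle for the coefficients of $f$, one of which is normalized to be $1$. The machine may depend on $f$, so any finite amount of information about $f$ may be built into it. All rational maps have degree at least $2$.

\subsection{Gauges}
A \emph{gauge} is a non-decreasing function $h:(0,\infty)\to(0,\infty)$ such that $h(0+)=0$ and $h(t)/t$ is non-increasing. We write $\cH^h$ for the corresponding Hausdorff measure \cite{Mat}, and $\cH^{2k,h}$ for the Hausdorff measure defined by the function $t^{2k}h(t)$. Since $h(Ct)\le Ch(t)$ for $C\ge1$, null sets and $\sigma$-finite sets are preserved by smooth changes of coordinates.

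\subsection{Continued fractions}
For an irrational $\al=[a_1,a_2,\ldots]\in(0,1)$ let $p_n/q_n$ be its convergents, with $q_0=1$. The $q_n$ grow at least as fast as the Fibonacci numbers. We have $|\al-p_n/q_n|<1/(q_nq_{n+1})$, and
\begin{equation}\label{divisor}
|e^{2\pi ik\al}-1|\ge 2/q_n\qquad\text{for }0<|k|<q_n.
\end{equation}
Denote the tails of the Brjuno series by
$$T_m(\al)=\sum_{n\ge m}\frac{\log q_{n+1}}{q_n}.$$
The number $\al$ is \emph{Brjuno} if they are finite.

A \emph{word} $w=(a_1,\ldots,a_n)$ is a finite string of positive integers. We write $|w|=n$ and $q(w)=q_n$. The words $wa$ are its \emph{children}. The irrationals whose expansions begin with $w$ are those in an open interval $I_w$ with rational endpoints, and
\begin{equation}\label{length}
|I_w|=\frac1{q_n(q_n+q_{n-1})}.
\end{equation}

\subsection{Rotation domains and bifurcations}
For the basic theory see \cite{Mil}. A \emph{rotation domain} is a Siegel disk or a Herman ring. A rational map has finitely many cycles of Fatou components, each of which consists of attracting domains, parabolic domains, or rotation domains. Every Fatou component is eventually mapped into one of these cycles.

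\begin{thm}[{\cite[Corollary 1]{Oku}}]\label{thm:brjuno}
The rotation number of every rotation domain of a rational map is a Brjuno number.
\end{thm}

\noindent
For Siegel disks this is also \cite[Theorem 1.1]{Gey}, and for polynomials it was first proved in \cite{DLZ}. For the fixed point $0$ of $P_\theta(z)=e^{2\pi i\theta}z+z^2$ it is due to Yoccoz \cite{Yoc}. Only this last case is needed for our results about $\cN$.

Let $(f_\la)_{\la\in\Lambda}$ be a holomorphic family of rational maps over a connected complex manifold of dimension $k+1$. Set
$$\cN_\Lambda=\{\la\in\Lambda:\ J(f_\la)\text{ is not computable}\}.$$
The \emph{bifurcation locus} is the complement of the set of $J$-stable parameters. We use the following standard fact (\cite{MSS}, \cite[Chapter 4]{McM}). Every open set meeting the bifurcation locus contains a parameter with an indifferent periodic point which continues holomorphically, with a non-constant multiplier, to nearby parameters.

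\begin{defn}
The family is \emph{non-degenerate} if the set of $\la$ for which $f_\la$ has an irrationally indifferent cycle or a Herman ring has empty interior.
\end{defn}

\noindent
The quadratic family, and the families of all polynomials and of all rational maps of a given degree, are non-degenerate. Indeed, in these families stable maps are dense and have no indifferent cycles \cite{MSS}, nor do they have Herman rings \cite{Man}.

\section{Preliminary results on rotation domains}
\label{sec:prelim}

\subsection{Linearization with explicit constants}
By a \emph{strip} we mean a set $S=\{a<\Im z<b\}$ with $-\infty<a<b\le\infty$. Put $S_\de=\{a+\de<\Im z<b-\de\}$. The next lemma is a version of the theorem of Risler \cite{Ris}. What matters for us is that the threshold is explicit and that the loss of domain involves only a tail of the Brjuno series.

\begin{lem}\label{lem:kam}
Let $\al$ be irrational, with $q_m\ge100$ and $T_m(\al)\le\de<\infty$, and let $S_{9\de}\neq\emptyset$. Let $F(z)=z+\al+\omega(z)$, where $\omega$ is holomorphic and $1$-periodic on $S$, and $|\omega|\le q_m^{-6}$. Then there are a number $\ell=\ell_\al(F)\in\CC$ and a univalent map $H:S_{7\de}\to S$, commuting with $z\mapsto z+1$, such that
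\begin{equation}\label{conj}
F(H(z))+\ell=H(z+\al),\qquad |H(z)-z|\le\de,\qquad H(S_{7\de})\supset S_{8\de}.
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if $\omega$ depends holomorphically on parameters, then so does $\ell$;
\item[(b)] if $\ell'\in\CC$ and the map $F+\ell'$ has an orbit $(z_n)$ in $S_{8\de}$ with $z_n/n\to\be$, then $|\ell-\ell'|\le2|\al-\be|$.
\end{itemize}
\end{lem}

\noindent
The proof is in Appendix~\ref{app:kam}.

\subsection{Recognizing a rotation domain}
Let $\Omega(S)$ be the image of $S$ under $z\mapsto e^{2\pi iz}$, with the origin added when $b=\infty$. It is a round annulus or a round disk. A \emph{chart} over $S$ consists of a strip $S'\supset\overline S$ and a Laurent polynomial $\Psi$ with coefficients in $\QQ(i)$ which is univalent near $\overline{\Omega(S')}$. We require $\Omega(S)$ and $\Omega(S')$ to have rational radii, and we normalize $\Psi$ as follows:
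\begin{itemize}
\item in the disk case, $\Psi$ is a polynomial with $\Psi(0)=0$ and $\Psi'(0)=1$;
\item in the annulus case, $\Psi$ has no zeros in $\overline{\Omega(S')}$, and the images of the concentric circles have winding number $1$ about $0$.
\end{itemize}
Charts can be enumerated by an algorithm. A rational map $g$, assumed to fix $0$ in the disk case, is \emph{$(\al,\eta)$-straight} in the chart if
$$g(\Psi(e^{2\pi iz}))=\Psi(e^{2\pi iF(z)})\quad\text{on }\overline S,$$
where $F:\overline S\to S'$ is holomorphic, commutes with $z\mapsto z+1$, and $\sup|F(z)-z-\al|<\eta$.

We note two facts. First, straightness is expressed by strict inequalities on compact sets. It is therefore an open condition on $(g,\al)$, and when it holds, this can be confirmed in finite time from oracles for $g$ and $\al$. Second, suppose that a conformal map $\phi$ into $\CC$, defined near $\overline{\Omega(S)}$ and normalized as above, conjugates the rotation by $\al$ to $g$. Approximating $\phi$ by Laurent polynomials, we see that for every $\eta>0$ the map $g$ is $(\al,\eta)$-straight in some chart over $S$.

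\begin{lem}\label{lem:chart}
Let $\al,m,\de,S$ be as in Lemma~\ref{lem:kam}. Let $g$ be $(\al,q_m^{-6})$-straight in a chart over $S$, and put $\ell=\ell_\al(F)$.
\begin{itemize}
\item[(a)] If $\ell=0$, then $\Psi(\Omega(S_{8\de}))$ lies in a rotation domain of $g$.
\item[(b)] If $\Omega(S)$ is a disk of radius $t$ and $g'(0)=e^{2\pi i\al}$, then $\ell=0$, and the Siegel disk at $0$ has conformal radius at least $te^{-60\de}$.
\item[(c)] If $\Omega(S)$ is an annulus and $\Psi(\Omega(S_{8\de}))$ contains an invariant Jordan curve $\gamma$ around $0$, on which $g$ is a homeomorphism with counterclockwise rotation number $\al$, then $\ell=0$.
\end{itemize}
\end{lem}

\begin{proof}
Define a univalent map $\psi$ on $\Omega(S_{7\de})$ by $\psi(e^{2\pi iz})=\Psi(e^{2\pi iH(z)})$; in the disk case the singularity at $0$ is removable. If $\ell=0$, then $\psi$ conjugates the rotation by $\al$ to $g$, and (a) follows.

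In (b), as $\Im z\to\infty$ we have $\omega(z)\to0$, while $H(z)-z$ tends to a constant. So \eqref{conj} gives $\ell=0$. The map $\psi$ is defined on a disk of radius $te^{-14\pi\de}$, and $|\psi'(0)|\ge e^{-2\pi\de}$. The estimate follows from the Schwarz Lemma.

In (c), the curve $\Psi^{-1}(\gamma)$ winds once around $0$. It lifts to an $F$-invariant curve in $S_{8\de}$, on which $F^n(z)/n\to\be$ for some $\be\equiv\al\pmod 1$. Since $|\be-\al|\le\sup|\omega|<1$, we have $\be=\al$. Apply Lemma~\ref{lem:kam}(b) with $\ell'=0$.
\end{proof}

\section{Positive results}
\label{sec:pos}

The goal of this section is the following theorem.

\begin{thm}\label{thm:pos}
Let $(f_\la)_{\la\in\Lambda}$ be a non-degenerate family with $\dim\Lambda=k+1$, and let $h$ be a gauge with $\cI(h)<\infty$. Then $\cH^{2k,h}(\cN_\Lambda)=0$. In particular, $\cH^h(\cN)=0$.
\end{thm}

\begin{defn}
An irrational $\al\in(0,1)$ is \emph{effectively Brjuno} if there is a machine with an oracle for $\al$ which, given a rational $\de>0$, outputs an $m$ with $T_m(\al)\le\de$. The set of all other irrationals in $(0,1)$ is denoted by $\cZ$.
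\end{defn}

\noindent
We show in turn that only rotation numbers in $\cZ$ can obstruct computability, that $\cZ$ is small, and that the corresponding set of parameters is small.

\subsection{A sufficient condition for computability}

\begin{prop}\label{prop:comp}
If all rotation domains of $f$ have effectively Brjuno rotation numbers, then $J(f)$ is computable. For a Herman ring, either orientation may be used to define the rotation number.
\end{prop}

\begin{proof}
We follow the scheme of \cite{BBY} and \cite[\S5]{BY2}. It suffices to enumerate rational open disks whose union is the Fatou set. Indeed, the repelling periodic points can be enumerated and are dense in $J(f)$. We wait until the $2^{-n}$-disks about finitely many of them, together with finitely many Fatou disks, cover the sphere. These periodic points are then $2^{-n}$-dense in $J(f)$.

With finite information about $f$ we can enumerate disks which exhaust small neighborhoods of the attracting cycles and attracting petals of the parabolic cycles \cite[\S3.2]{BY2}. We can also take preimages under $f$. So it remains to exhaust a given rotation domain $A$.

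Let $g$ be the iterate of $f$ which first returns $A$ to itself. If $A$ is a disk, move its center to $0$ and a repelling periodic point to $\infty$. If $A$ is a ring, move two repelling periodic points on opposite sides of $A$ to $0$ and $\infty$, so that the chosen orientation becomes counterclockwise. The change of coordinates is computable from the oracle and finite information.

The rotation number $\al$ is computable from the oracle as well. For a disk it is read from the multiplier. For a ring, fix a rational point $z_0\in A$, the invariant curve $\gamma$ through it, and a finite union $Y\subset A$ of closed rational disks whose interiors cover $\gamma$. Let $\phi$ be the linearizing parametrization of $A$. For suitable branches on $A$,
$$\tfrac1{2\pi i}\log(g(z)/z)=\al+\chi(g(z))-\chi(z),\quad\text{where }\ \chi(z)=\tfrac1{2\pi i}\log(z/\phi^{-1}(z)).$$
The branch on the left is specified on $Y$ by finite information. Its average over the first $n$ points of the orbit of $z_0$ is within $C/n$ of $\al$, and an integer $C$ can be built into the machine.

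Now run through all rational $\de>0$ and all charts with $S_{9\de}\ne\emptyset$. For each $\de$ find $m$ with $T_m(\al)\le\de$ and $q_m\ge100$. Try to confirm that $g$ is $(\al,q_m^{-6})$-straight and, in the case of a ring, that $Y\subset\Psi(\Omega(S_{8\de}))$. On success, enumerate the rational disks compactly contained in $\Psi(\Omega(S_{8\de}))$. They lie in $A$ by Lemma~\ref{lem:chart}. They exhaust $A$, because $\de$ can be small and $\Psi$ can approximate the linearizing parametrization on any compact part of its domain.
\end{proof}

\subsection{The exceptional rotation numbers}

\begin{lem}\label{lem:Z}
If $\cI(h)<\infty$, then $\cH^h(\cZ)=0$.
\end{lem}

\begin{proof}
Call an index $n$ \emph{resonant} for $\al$ if $q_{n+1}\ge q_n^4$. We claim that for $\al\in\cZ$ there are arbitrarily large resonant $n$ such that
\begin{equation}\label{pair}
\log q_{n'+1}\ge q_{n'}/q_n\quad\text{for some }n'>n.
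\end{equation}
Suppose not. Then the term of the Brjuno series at any large resonant index is less than $1/q_i$, where $i$ is the preceding resonant index. Hence
$$T_{n+1}(\al)\le\sum_{i\ge n}\frac{4\log q_i+1}{q_i}$$
for all large resonant $n$. If there are only finitely many resonant indices, the same bound holds for all large $n$. The right side tends to zero at a computable rate, and resonant indices can be recognized from the oracle. In both cases $\al$ is effectively Brjuno, which proves the claim.

For a pair as in \eqref{pair}, write $p/q=p_n/q_n$ and $P/Q=p_{n'}/q_{n'}$. Then
\begin{equation}\label{PQ}
Q>q,\qquad 0<|P/Q-p/q|\le q^{-5},
\end{equation}
and $\al$ lies in the interval of length $2e^{-Q/q}/Q\le e^{-Q/q}$ centered at $P/Q$.

Fix a reduced fraction $p/q$ and $X\ge q$, and count the solutions of \eqref{PQ} with $Q\le X$. The non-zero integer $Pq-pQ$ takes at most $2Xq^{-4}$ values, and each value determines $Q$ modulo $q$. So there are at most $4X^2q^{-5}$ solutions. Group them according to the range $2^iq<Q\le2^{i+1}q$. For every $q_*\ge2$ we obtain a cover of $\cZ$ by intervals of length at most $2/q_*$, whose $h$-sum is at most
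$$16\sum_{q\ge q_*}q^{-2}\ \sum_{i\ge0}4^i\,h(e^{-2^i}).$$
The last series converges because $\cI(h)<\infty$. Let $q_*\to\infty$.
\end{proof}

\subsection{From rotation numbers to parameters}

\begin{lem}\label{lem:transfer}
Let $V\subset\CC^{k+1}$ be a domain and $E\subset\cZ$. Let $\ell_\al$, $\al\in E$, be holomorphic functions on $V$, none identically zero, with $|\ell_\al-\ell_\be|\le2|\al-\be|$. If $\cI(h)<\infty$, then the union of their zero sets is $\cH^{2k,h}$-null.
\end{lem}

\begin{proof}
The set of pairs $(\al,\la)$ with $\ell_\al(\la)=0$ is a Lindel\"of space, so we may work near one such pair $(\al_0,\la_0)$. Choose affine coordinates $(x,y)\in\CC\times\CC^k$ centered at $\la_0$, and a closed polydisk $D=D_1\times D_2\subset V$, such that $\ell_{\al_0}$ has no zeros on $\partial D_1\times D_2$.

For $\al\in E$ near $\al_0$, the modulus of $\ell_\al$ is uniformly bounded below on $\partial D_1\times D_2$, and all the functions $\ell_\al(\cdot,y)$ have the same number $\nu\ge1$ of zeros $x_1,\ldots,x_\nu$ in $D_1$. By the Maximum Principle,
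$$\prod_i|x-x_i|\le C|\ell_\al(x,y)|\quad\text{on }D.$$
Let $Y_\al$ be the zero set of $\ell_\al$ in $D$. It follows that $Y_\be$ lies within distance $C|\al-\be|^{1/\nu}$ from $Y_\al$.

For small $s$, the set $Y_\al$ can be covered by $Cs^{-2k}$ balls of radius $s$, uniformly in $\al$ near $\al_0$. To see this, note that the plurisubharmonic functions $\log|\ell_\al|$ are bounded in $L^1_{loc}$. By the Poincar\'e--Lelong formula, the $2k$-volumes of their polar sets $\{\ell_\al=0\}$ in a neighborhood of $D$ are bounded. On the other hand, by Lelong's inequality each ball of radius $s/2$ centered on $Y_\al$ contains at least $cs^{2k}$ of this volume (see \cite{Chi}). This bounds the size of an $s$-separated subset of $Y_\al$.

The function $h(t^{1/\nu})$ is again a gauge with a finite integral $\cI$. By Lemma~\ref{lem:Z}, the part of $E$ near $\al_0$ has covers by intervals of lengths $s_i^\nu$ with $\sum h(s_i)$ arbitrarily small. The zero sets corresponding to the $i$-th interval are covered by $Cs_i^{-2k}$ balls of radius $Cs_i$. The resulting Hausdorff sum is $O(\sum h(s_i))$.
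\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Proposition~\ref{prop:comp}, for $\la\in\cN_\Lambda$ the map $f_\la$ has a rotation domain with rotation number in $\cZ$. We cover all such parameters by countably many sets of the kind described in Lemma~\ref{lem:transfer}. Below, $V$ ranges over a countable base of coordinate balls of $\Lambda$.

\smallskip\noindent
{\it Siegel disks.} By the Implicit Function Theorem, countably many holomorphic branches of periodic points, each defined over some $V$, account for all periodic points with multipliers other than $0$ and $1$. Write the multiplier of a branch as $e^{2\pi i\tau(\la)}$, in each of the countably many possible ways, and put $\ell_\al=\al-\tau$ for $\al\in\cZ$. By non-degeneracy none of these functions is identically zero, and Lemma~\ref{lem:transfer} applies.

\smallskip\noindent
{\it Herman rings.} Consider the following data: a ball $V$, a period $p$, a M\"obius map $M$ with coefficients in $\QQ(i)$, an annular chart, a rational $\de>0$ with $S_{9\de}\ne\emptyset$, a word $w$, and an index $m\le|w|$ with $q_m\ge100$. There are countably many choices. Retain those for which $g_\la=M\circ f_\la^p\circ M^{-1}$ is $(\al,q_m^{-6})$-straight for all $\la\in V$ and $\al\in I_w$. The corresponding map $F_\la$ does not depend on $\al$ and is holomorphic in $\la$. Put
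$$E=\{\al\in\cZ\cap I_w:\ T_m(\al)\le\de\},\qquad \ell_\al(\la)=\ell_\al(F_\la).$$
These functions are holomorphic. By \eqref{conj}, the map $F_\la+\ell_\be(\la)$ has an orbit in $S_{8\de}$ with $z_n/n\to\be$, so $|\ell_\al-\ell_\be|\le2|\al-\be|$. None of them is identically zero, by Lemma~\ref{lem:chart}(a) and non-degeneracy. Thus Lemma~\ref{lem:transfer} applies.

Finally, let $f_\la$ have a Herman ring of period $p$ with rotation number $\al\in\cZ$. Choose $M$ so that an invariant curve $\gamma$ of the ring surrounds $0$ with the correct orientation. Linearize $g_\la$ near $\gamma$, and choose $S$ and $\de$ so that $\gamma$ corresponds to a line in $S_{9\de}$. By Theorem~\ref{thm:brjuno} there is $m$ with $T_m(\al)\le\de$ and $q_m\ge100$. A chart close to the linearizing map, a long prefix $w$ of $\al$, and a small $V\ni\la$ complete a retained set of data. For these data $\al\in E$, and $\ell_\al(\la)=0$ by Lemma~\ref{lem:chart}(c).
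\end{proof}

\section{Conformal radii of Siegel disks and negative results}
\label{sec:neg}

\subsection{Certifying bounds on the conformal radius}
Let $X\subset[0,1]$ be a closed interval with rational endpoints. A \emph{computable pencil} is a family of rational maps of a fixed degree
$$g_\theta(z)=e^{2\pi i\theta}z+O(z^2),\qquad\theta\in X,$$
whose coefficients are computable functions of $\theta$, and for which $\infty$ is a periodic point. The main example is $P_\theta$. For irrational $\theta$, let $r(\theta)$ be the conformal radius at $0$ of the Siegel disk $\Delta_\theta\subset\CC$, and let $r(\theta)=0$ if there is no such disk. Put $r_{\sup}=\sup r(\theta)$, which is positive by Siegel's theorem.

\begin{lem}\label{lem:cert}
For a computable pencil, one can enumerate a set of pairs $(v,t)$, called \emph{upper certificates}, and a set of triples $(v,m,t)$, called \emph{lower certificates}, with the properties below. Here $v$ is a word, $t>0$ is rational, $m\le|v|$, and $\theta\in X$ is irrational.
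\begin{itemize}
\item[(a)] We have $r(\theta)<t$ if and only if $(v,t)$ is an upper certificate for some prefix $v$ of $\theta$.
\item[(b)] If $(v,m,t)$ is a lower certificate and $\theta\in I_v$, then $r(\theta)\ge t\exp(-60\,T_m(\theta))$.
\item[(c)] If $r(\theta)>t$ and $q_m\ge100$, then $(v,m,t)$ is a lower certificate for some prefix $v$ of $\theta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\zeta+\sum_{n\ge2}b_n(\theta)\zeta^n$ be the formal linearizing series. The coefficient $b_n$ is a computable continuous function of $\theta$ away from fractions with denominators less than $n$. Enumerate $(v,t)$ when, for some $n$, the interval $\overline{I_v}\subset X$ contains no such fraction and $|b_n|t^{n-1}>n$ on it. The linearizing map is univalent, so $|b_n(\theta)|r(\theta)^{n-1}\le n$ by \cite{dB}. Hence a certificate implies $r(\theta)<t$. Conversely, if no prefix of $\theta$ gives a certificate, then $|b_n(\theta)|t^{n-1}\le n$ for all $n$, and the series converges for $|\zeta|<t$. It maps smaller disks to bounded invariant domains, which must lie in $\Delta_\theta$. By the Schwarz Lemma, $r(\theta)\ge t$.

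Enumerate $(v,m,t)$ when $q_m\ge100$ and there is a chart over the disk of radius $t$ in which $g_\theta$ is $(\theta,q_m^{-6})$-straight for all $\theta\in\overline{I_v}\subset X$. By compactness this can be confirmed in finite time. Property (b) is Lemma~\ref{lem:chart}(b). For (c), approximate the linearizing map of $g_\theta$ by a chart and use the openness of straightness.
\end{proof}

\noindent
For $P_\theta$ the next statement is in \cite{BY1,BY2}.

\begin{lem}\label{lem:Jr}
If $r(\theta)>0$ and $J(g_\theta)$ is computable with an oracle for $\theta$, then so is $r(\theta)$.
\end{lem}

\begin{proof}
Upper certificates approximate $r(\theta)$ from above. For an approximation from below, enumerate the polynomials $\psi$ with coefficients in $\QQ(i)$ which fix $0$ and map the closed unit disk into the complement of $J(g_\theta)$, and hence into $\Delta_\theta$. The supremum of $|\psi'(0)|$ over them is $r(\theta)$.
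\end{proof}

\subsection{Prescribing the conformal radius on a large set}

\begin{defn}
A function $R\ge0$ on the irrationals of $(0,1)$ is \emph{right-computable} if there is a computable map $\rho$ from words to positive rationals, which does not increase when a word is extended, such that $R([a_1,a_2,\ldots])=\lim_n\rho(a_1,\ldots,a_n)$.
\end{defn}

\begin{thm}\label{thm:real}
Let $g_\theta$ be a computable pencil, $R$ a right-computable function with $\sup R<r_{\sup}$, and $h$ a computable gauge with $\cI(h)=\infty$. Then there is a computable Cantor set $K\subset X\setminus\QQ$ such that
$$r(\theta)=R(\theta)\quad\text{for every }\theta\in K.$$
The set $K$ carries a probability measure $\mu$ with $\mu(B)\le Ch(|B|)$ for all intervals $B$. In particular, $\cH^h(K)>0$.
\end{thm}

\noindent
Computable points are dense in any computable compact set. Thus for $g_\theta=P_\theta$ and a constant $R$ we recover the realization theorem of \cite[\S6]{BY2}. We draw two consequences first, and give the proof afterwards.

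\begin{cor}\label{cor:cantor}
For $g_\theta$ and $h$ as above, $K$ can be chosen so that for \emph{every} $\theta\in K$ the set $J(g_\theta)$ is not computable with an oracle for $\theta$. Consequently, $\cN$ contains a computable Cantor set of positive $\cH^h$-measure.
\end{cor}

\begin{proof}
Let $\theta'$ be the set of $n\ge1$ for which the $n$-th oracle machine halts when its oracle is the sequence of digits of $\theta$. This is the Halting Problem relative to $\theta$, and it cannot be decided with an oracle for $\theta$. Fix a rational $\rho_0\in(0,r_{\sup})$ and put
$$R(\theta)=\rho_0\Big(1-\sum_{n\in\theta'}4^{-n}\Big)>0.$$
This function is right-computable: to define $\rho(w)$, sum over those $n\le|w|$ for which the machine halts within $|w|$ steps and reads only digits of $w$. The set $\theta'$ can be decided from approximations of $R(\theta)$. The first claim now follows from Theorem~\ref{thm:real} and Lemma~\ref{lem:Jr}.

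The translation by $e^{2\pi i\theta}/2$ conjugates $P_\theta$ to $z^2+c(\theta)$, where $c(\theta)=e^{2\pi i\theta}/2-e^{4\pi i\theta}/4$. The map $\theta\mapsto c(\theta)$ is computable, and it is bi-Lipschitz on compact subsets of $(0,1)$. So $c(K)$ has the required properties.
\end{proof}

The proofs in this section remain valid if all machines are given one more fixed oracle $O$. In that case $h$ and the pencil need only be computable from $O$, and the Julia sets in Corollary~\ref{cor:cantor} are not computable even from $\theta$ and $O$ together. This allows us to drop the computability assumptions.

\begin{thm}\label{thm:neg}
Let $(f_\la)_{\la\in\Lambda}$ be any holomorphic family with $\dim\Lambda=k+1$, and let $U\subset\Lambda$ be an open set which meets the bifurcation locus. If $h$ is a gauge with $\cI(h)=\infty$, then $\cN_\Lambda\cap U$ does not have $\sigma$-finite $\cH^{2k,h}$-measure.
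\end{thm}

\begin{proof}
We first show that the measure is not zero. Take a parameter in $U$ with an indifferent periodic point, of some period $p$, which continues holomorphically with a non-constant multiplier. The multiplier is an open map with at most countably many critical values. After moving the parameter slightly, we can thus find local coordinates $(\theta,y)\in\CC\times\CC^k$ in $U$ in which the multiplier is $e^{2\pi i\theta}$, and whose range contains the product of an interval $X\subset(0,1)$ and a ball. Shrinking the domain, we may also follow a repelling periodic point.

Fix $y$, and conjugate $f^p_{(\theta,y)}$, continuously in $\theta\in X$, so that these two periodic points are at $0$ and $\infty$. There is an oracle $O$ from which $h$, the coefficients of $f_{(\theta,y)}$, and the conjugacy are computable functions: it lists their values at rational points and their moduli of continuity. By Corollary~\ref{cor:cantor} relative to $O$, the slice of $\cN_\Lambda\cap U$ over $y$ has positive $\cH^h$-measure.

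On the other hand, almost all slices of an $\cH^{2k,h}$-null set are $\cH^h$-null. Indeed, take a cover by balls of diameters $d_i$. The sum of $h(d_i)$ over the balls which meet the slice over $y$ has integral $O(\sum d_i^{2k}h(d_i))$ with respect to $y$, and Fatou's Lemma applies. Hence $\cH^{2k,h}(\cN_\Lambda\cap U)>0$.

Now choose $L_i$ so large that the gauge $\min(h(t),L_it)$ has integral $\cI$ greater than $2^i$, and put
$$\tilde h(t)=\sum_{i\ge1}2^{-i}\min(h(t),L_it).$$
This is a gauge with $\cI(\tilde h)=\infty$. Divergence of $\cI(h)$ forces $h(t)/t\to\infty$ as $t\to0$, so $\tilde h=o(h)$. A set of $\sigma$-finite $\cH^{2k,h}$-measure is therefore $\cH^{2k,\tilde h}$-null. The first part of the proof, applied to $\tilde h$, shows that $\cN_\Lambda\cap U$ is not such a set.
\end{proof}

\noindent
To see only that $\cN$ is not $\sigma$-finite, it is enough to apply this argument to the pencil $P_\theta$.

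\subsection{Two ways of splitting a mass}
We build $K$ as the set of branches of a tree of words, and define $\mu$ by passing rational masses down the tree. Call a child $va$ of $v$ \emph{small} if $a\le q(v)$. A word or an irrational number is a \emph{tame extension} of $w$ if it is obtained from $w$ by passing only to small children. This includes $w$ itself. Put
$$b(w)=\prod_{0\le i<|w|}(1+2/q_i)\le e^7,$$
and call a mass on $w$ \emph{admissible} if it is at most $b(w)h(|I_w|)$.

A \emph{small split} divides the mass $M_v$ of a word $v$ among its small children $u$ in proportion to $|I_u|$. By \eqref{length}, these children fill a fraction at least $(1+2/q(v))^{-1}$ of $I_v$. So if $M_v$ is admissible, then
\begin{equation}\label{split}
\frac{M_u}{|I_u|}\le\Big(1+\frac2{q(v)}\Big)\frac{M_v}{|I_v|}\le b(u)\frac{h(|I_v|)}{|I_v|}\le b(u)\frac{h(|I_u|)}{|I_u|},
\end{equation}
and the new masses are admissible too.

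For a rational $\ve\in(0,1/4]$, the \emph{$\ve$-jump} of $v$ is the child $v^*=va$ with $a=2^{\lceil\ve q(v)\rceil}$. We can compute $n(\ve)$ such that whenever $|v|\ge n(\ve)$,
\begin{equation}\label{jump}
a\ge q(v)+2,\qquad \frac\ve2\le\frac{\log q(v^*)}{q(v)}\le\ve,\qquad |I_{v^*}|\ge e^{-q(v)},
\end{equation}
and such that $\sum_{n\ge n(\ve)}\log(2q_n^2)/q_n\le\ve$ for every continued fraction. A small child has $q_{n+1}\le2q_n^2$. Hence, if $|w|\ge n(\ve)$ and $\theta$ extends $w$ through small children and at most one $\ve$-jump, then
\begin{equation}\label{tail}
T_{|w|}(\theta)\le2\ve.
\end{equation}

The second kind of split makes every branch jump exactly once. If all branches jumped at the same scale, the mass could become too concentrated. Divergence of $\cI(h)$ is what allows us to spread the jumps over many scales.

\begin{lem}[$\ve$-split]\label{lem:split}
Let $h$ be a computable gauge with $\cI(h)=\infty$. Let $|w|\ge n(\ve)$, and let $M>0$ be an admissible rational mass on $w$. One can compute finitely many tame extensions $v_1,\ldots,v_l$ of $w$, and positive rational masses on their $\ve$-jumps, with sum $M$, such that:
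\begin{itemize}
\item[(a)] the mass of $v_i^*$ is at most $h(|I_{v_i^*}|)$;
\item[(b)] if $u$ is a small child of a tame extension $v$ of $w$, then the total mass of the $v_i^*$ which extend $u$ is at most $2e^7|I_u|\,h(|I_v|)/|I_v|$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:frost}
Start with an admissible mass $1$ on a word $w_0$ and split it. Split each of the resulting masses again, and so on indefinitely, using at each step either a small split or an $\ve$-split for some $\ve$. The limiting probability measure satisfies $\mu(B)\le Ch(|B|)$ for all intervals $B$.
\end{lem}

\noindent
These two lemmas are proved in Appendix~\ref{app:mass}.

\subsection{Proof of Theorem~\ref{thm:real}}
Let $\rho$ define $R$. Replacing it by its minimum with a constant, we may assume that $\rho\le\rho_0<r(\theta_0)$ for a rational $\rho_0$ and an irrational $\theta_0\in X$.

Words which are waiting to be split will be called \emph{active}. An active word $w$ carries an admissible mass and a \emph{state} $(j,s)$. Here $j\ge0$ is an integer, and $s$ is the value of $\rho$ on some prefix of $w$. We maintain the property
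\begin{equation}\label{inv}
r(\theta)>s\quad\text{for every irrational tame extension $\theta$ of $w$.}
\end{equation}

\medskip\noindent
{\bf The root.} Choose rationals $t$ and $\ve\in(0,1/4]$ with $\rho_0<te^{-180\ve}$ and $t<r(\theta_0)$. By Theorem~\ref{thm:brjuno} there is $m$ with $T_m(\theta_0)\le\ve$ and $q_m\ge100$. By Lemma~\ref{lem:cert}(c), some prefix $v$ of $\theta_0$ gives a lower certificate $(v,m,t)$. Let $w_0$ be a prefix of $\theta_0$ of length at least $\max(|v|,n(\ve))$, with the state $(0,\rho(w_0))$. By \eqref{tail} its tame extensions have $T_m\le3\ve$, so \eqref{inv} follows from Lemma~\ref{lem:cert}(b). Give $w_0$ the mass $1$, and multiply $h$ by an integer to make this mass admissible. These choices are finite information.

\medskip\noindent
{\bf The algorithm.} Let $w$ be active with state $(j,s)$. Put $t=s+2^{-j}$, and compute from $(j,s)$ a rational $\ve\in(0,1/4]$ with $te^{-180\ve}>s$. Run the enumeration of certificates for $|w|$ steps, and keep those whose word $v$ is a prefix of $w$. Then apply the first of the following rules whose condition is met.
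\begin{itemize}
\item[(I)] If there is an upper certificate $(v,s+2^{1-j})$, perform a small split. Each resulting word $u$ becomes active with state $(j+1,\rho(u))$.
\item[(II)] If $|w|\ge n(\ve)$ and there is a lower certificate $(v,m,t)$ with
$$\sum_{m\le n<|w|}\frac{\log q_{n+1}}{q_n}\le\ve,$$
perform an $\ve$-split. The resulting words $v_i^*$ become active with state $(j,s)$.
\item[(III)] Otherwise, perform a small split. The resulting words become active with state $(j,s)$.
\end{itemize}
Rules (I) and (III) preserve \eqref{inv}, since a tame extension of a small child of $w$ is a tame extension of $w$, and $\rho(u)\le s$. After rule (II), any tame extension $\theta$ of $v_i^*$ has $T_m(\theta)\le3\ve$ by \eqref{tail}. Hence $r(\theta)\ge te^{-180\ve}>s$, and \eqref{inv} is preserved again.

The prefixes of active words form a tree without dead ends, in which the finite list of children of each word can be computed. Let $K$ be the set of numbers given by its infinite branches. The intervals of the words of length $n$ cover $K$, each of them meets $K$, and their lengths are exponentially small in $n$. So $K$ is a computable compact set of irrationals. It is the support of the measure $\mu$ of Lemma~\ref{lem:frost}, which has no atoms. Therefore $K$ is a Cantor set, and $\cH^h(K)\ge1/C$.

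\medskip\noindent
{\bf Rule (I) is applied infinitely often on every branch.} Suppose that along $\theta\in K$ the state is eventually equal to $(j,s)$. Then no prefix $v$ of $\theta$ gives an upper certificate $(v,s+2^{1-j})$, and so $r(\theta)\ge s+2^{1-j}>t$. By Theorem~\ref{thm:brjuno}, $\theta$ is a Brjuno number. Choose $m$ with $T_m(\theta)\le\ve$ and $q_m\ge100$. By Lemma~\ref{lem:cert}(c), rule (II) is applied at all sufficiently long active prefixes of $\theta$. By \eqref{jump}, each application adds a term at least $\ve/2$ to the Brjuno series of $\theta$. This is a contradiction.

\medskip\noindent
{\bf The value of the radius.} Along $\theta\in K$ we thus see states $(j,s_j)$ for all $j\ge0$, and $s_j\searrow R(\theta)$. The certificates used in rule (I) give $r(\theta)<s_j+2^{1-j}$, so $r(\theta)\le R(\theta)$. If the inequality were strict, then by Lemma~\ref{lem:cert}(a) we would have $r<R(\theta)$ at all irrationals of $I_w$ for some active prefix $w$ of $\theta$. This contradicts \eqref{inv}. Hence $r(\theta)=R(\theta)$. \qed

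\section{Interpretation of the results}
\label{sec:interpret}

\subsection{Can one meet a non-computable Julia set by accident?}
Let $h(t)=(\log1/t)^{-s}$ for small $t$, where $s>0$. By Theorems~\ref{thm:pos} and~\ref{thm:neg}, $\cH^h(\cN)$ is zero for $s>2$ and infinite for $s\le2$. At the critical exponent, the gauge
$$(\log1/t)^{-2}(\log\log1/t)^{-\sigma}$$
gives zero measure exactly when $\sigma>1$. In particular, a parameter sampled from a distribution which gives no mass to sets of dimension zero has a computable Julia set with probability one.

A randomly moving parameter behaves differently. For $s=2$ we have $\int_0^1h(t)\,dt/t<\infty$, so the measure on the Cantor set of Corollary~\ref{cor:cantor} has a bounded logarithmic potential. By Kakutani's theorem (see \cite[Chapter 8]{MP}) we obtain:

\begin{cor}
The set $\cN$ contains a computable compact set of positive logarithmic capacity. A planar Brownian path almost surely passes through a parameter $c$ for which $J(z^2+c)$ is not computable.
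\end{cor}

\subsection{Is this a statement about non-Brjuno numbers?}
The set $\cZ$ contains all non-Brjuno irrationals, and our critical exponent agrees with the one found for them in \cite{BR}. However, for a non-Brjuno $\theta$ the polynomial $P_\theta$ has no rotation domain, so its Julia set is computable \cite{BBY}. Thus the two sets of angles are disjoint, and neither bound for $\cN$ follows from the corresponding bound for non-Brjuno numbers. The angles we construct have convergent Brjuno series. What makes their Julia sets non-computable is that the rate of convergence cannot be found from the angle.

\subsection{Can the assumptions be weakened?}
Theorem~\ref{thm:neg} requires only a bifurcation, and some such condition is necessary: in a family of hyperbolic maps all Julia sets are computable. Non-degeneracy cannot be omitted from Theorem~\ref{thm:pos}, as a constant family with a non-computable Julia set shows. Finally, the Julia sets in Corollary~\ref{cor:cantor} are as hard as possible in the sense of Turing reducibility. Together with $\theta$, each of them decides the Halting Problem $\theta'$. Conversely, $\theta'$ suffices to compute $J(g_\theta)$, since it decides which rational open disks contain repelling periodic points.

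\appendix

\section{Proof of Lemma~\ref{lem:kam}}
\label{app:kam}

We use a Newton scheme in the form of Levi and Moser \cite{LM}, truncated and slowed down in the manner of R\"ussmann (see \cite{Pos}). Note that $\de\ge\log q_{m+1}/q_m\ge4/q_m$. By Cauchy's estimate, $|F''|\le1$ on $S_{\de/2}$.

\medskip\noindent
{\bf The schedule.} Put $\eta_0=q_m^{-6}$. Let $K_j$ be the largest denominator $q_n$ with $q_n^6\le1/\eta_j$, and put
$$\eta_{j+1}=\eta_j/K_j,\qquad\sigma_j=(\log K_j)/K_j.$$
We have $K_j=q_n$ exactly when $q_{n+1}^{-6}<\eta_j\le q_n^{-6}$. This happens for at most $6\log q_{n+1}/\log q_n$ values of $j$. Hence
\begin{equation}\label{sums}
\sum_j\sigma_j\le6\,T_m(\al)\le6\de,\qquad\sum_j5K_j^3\eta_j\le5\sum_j\sqrt{\eta_j}\le10q_m^{-3}<\min(\de/2,1/4).
\end{equation}
Let $V_j=S_{\de+\sigma_0+\cdots+\sigma_{j-1}}$, so that $V_0=S_\de$ and $V_j\supset S_{7\de}$.

\medskip\noindent
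{\bf The step.} A subscript $+$ denotes composition with $z\mapsto z+\al$, and $\langle\cdot\rangle$ denotes the mean of a periodic function. Suppose that $H$ commutes with $z\mapsto z+1$ and that on $V_j$
$$|H(z)-z|<\de/2,\qquad|H'-1|\le1/4,\qquad |E|\le\eta_j,\quad\text{where }E=F\circ H+\ell-H_+.$$
For $j=0$ we take $H(z)=z$ and $\ell=0$. Write $K=K_j$, $\eta=\eta_j$, and set
$$\kappa=-\frac{\langle E/H'_+\rangle}{\langle1/H'_+\rangle},\qquad G=\frac{E+\kappa}{H'_+}=\sum_{k\ne0}G_ke^{2\pi ikz}.$$
Then $|\kappa|\le2\eta$ and $|G|\le4\eta$. The $k$-th Fourier term of $G$ is bounded by $4\eta$ on $V_j$, and by $4\eta e^{-2\pi|k|\sigma_j}$ on $V_{j+1}$. Put
$$\xi(z)=\sum_{0<|k|<K}\frac{G_ke^{2\pi ikz}}{e^{2\pi ik\al}-1}.$$
By \eqref{divisor}, $|\xi|\le4K^2\eta$ on $V_j$. On $V_{j+1}$ we have
$$|G-(\xi_+-\xi)|\le\frac{8\eta K^{-2\pi}}{1-e^{-2\pi\sigma_j}}\le8\eta K^{-5}.$$

Replace $H$ by $H+H'\xi$ and $\ell$ by $\ell+\kappa$. The correction $H'\xi$ is at most $5K^2\eta$ on $V_j$. Since $\sigma_j\ge1/K$, its derivative is at most $5K^3\eta$ on $V_{j+1}$. By \eqref{sums}, the accumulated corrections respect the required bounds on $H(z)-z$ and $H'-1$. Using $(F'\circ H)H'=H'_++E'$, we find that the new error equals
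$$H'_+\big(G-(\xi_+-\xi)\big)+E'\xi+\big[F(H+H'\xi)-F(H)-F'(H)H'\xi\big].$$
On $V_{j+1}$ we have $|E'|\le K\eta$. As $\eta\le K^{-6}$ and $K\ge100$, the new error is bounded there by
$$10\eta K^{-5}+4K^3\eta^2+13K^4\eta^2\le27\eta K^{-2}\le\eta_{j+1}.$$

\medskip\noindent
{\bf The limit.} The approximations converge uniformly on $S_{7\de}$ to a solution of the equation in \eqref{conj}, with $|H(z)-z|\le\de/2$ and $|H'-1|\le1/4$. Since the strip is convex, $H$ is univalent. For $z\in S_{8\de}$ the map $y\mapsto z-(H(y)-y)$ is a contraction of the closed disk of radius $\de/2$ about $z$, so $z\in H(S_{7\de})$. Every step is holomorphic in parameters and the convergence is uniform, which proves (a).

For (b), put $y_n=H^{-1}(z_n)$ and $d_n=y_n+\al-y_{n+1}$. Then
$$\ell-\ell'=H(y_n+\al)-H(y_{n+1})=d_n(1+\epsilon_n),\qquad|\epsilon_n|\le1/4.$$
Hence $|d_n-(\ell-\ell')|\le|\ell-\ell'|/3$. The averages of $d_n$ converge to $\al-\be$, so $|\al-\be|\ge\frac23|\ell-\ell'|$. \qed

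\section{Proof of Lemmas~\ref{lem:split} and~\ref{lem:frost}}
\label{app:mass}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
For each tame extension $v$ of $w$ compute a rational $c_v$ with
$$h(|I_{v^*}|)/4\le c_v\le h(|I_{v^*}|)/2.$$
Let the mass $M$ flow down from $w$, one level at a time. If $v$ receives the mass $M_v$, it deposits $\min(M_v,c_v)$ on $v^*$, and passes the remainder to its small children by a small split. By \eqref{split}, all the masses $M_v$ are admissible. Stop after the first level at which the total deposit reaches $M/2$. Discard the mass still in flow, and rescale the positive deposits so that their sum is $M$. The scaling factor is at most $2$. Thus (a) holds, and (b) follows from \eqref{split}, since the deposits below $u$ total at most $M_u$ before rescaling.

It remains to show that the process stops. Suppose it does not. Call $v$ \emph{full} if $M_v>c_v$. Only full words pass mass on, and a full word deposits exactly $c_v$. By \eqref{jump},
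\begin{equation}\label{full}
\sum_{v\text{ full}}h(e^{-q(v)})\le4\sum_{v\text{ full}}c_v\le2M.
\end{equation}
At each level the full words receive more than $M/2$ in total. The first inequality in \eqref{split} gives $M_v/|I_v|\le e^7M/|I_w|$. So their intervals have total length at least $2\kappa$, where $\kappa=e^{-7}|I_w|/4$. These unions of intervals are nested. Their intersection $Y$ has Lebesgue measure at least $2\kappa$.

Fix an integer $L\ge4/\kappa$, and let $Q>1$. If an irrational $\theta\in(0,1)$ has no denominator $q_n$ in $[Q,LQ)$, then $|\theta-p/q|<1/(qLQ)$ for some $q<Q$ and $0\le p\le q$. The set of such $\theta$ has measure at most
$$\sum_{q<Q}\frac{2(q+1)}{qLQ}\le\frac4L\le\kappa.$$
Take $Q=L^j>q(w)$. Then a part of $Y$ of measure at least $\kappa$ is covered by the intervals of full words $v$ with $L^j\le q(v)<L^{j+1}$. Each of these has length at most $L^{-2j}$, so there are at least $\kappa L^{2j}$ such words. Now \eqref{full} gives
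$$\sum_jL^{2j}\,h\big(e^{-L^{j+1}}\big)<\infty.$$
The integral of $xh(e^{-x})$ over $[L^{j+1},L^{j+2}]$ is at most $L^4$ times the $j$-th term. Hence $\cI(h)<\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frost}]
Consider the tree of all extensions $u$ of $w_0$ with $\mu(I_u)>0$. By \eqref{split}, \eqref{jump}, and Lemma~\ref{lem:split}, a child $u$ of a word $v$ in this tree is of one of two kinds:
\begin{itemize}
\item a small child, with $\mu(I_u)\le2e^7|I_u|\,h(|I_v|)/|I_v|$;
\item a jump, with last digit at least $q(v)+2$ and $\mu(I_u)\le h(|I_u|)$.
\end{itemize}
Each $v$ has at most one child of the second kind.

It suffices to treat an interval $B$ with irrational endpoints and $s=4|B|\le|I_{w_0}|$. Consider the words $u$ of the tree such that $I_u$ meets $B$ and $|I_u|<s\le|I_v|$, where $v$ is the parent of $u$. Their intervals are disjoint, cover the part of the support of $\mu$ in $B$, and lie in an interval of length $3s$. Since $h(|I_v|)/|I_v|\le h(s)/s$, the small children among them have total mass at most $6e^7h(s)$.

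Each jump among them has mass at most $h(s)$. We claim that there are at most two. The interval of the parent of such a jump meets $B$ and is longer than $B$, so it contains an endpoint of $B$. If two different parents $v$, $v'$ contained the same endpoint, then one of them, say $v'$, would extend a child $va$ of the other. As $|I_{va}|\ge s$, this child is not the jump $v^*$, and so it is small. Therefore $I_{v(a+1)}$ lies between $I_{va}$ and $I_{v^*}$, both of which meet $B$. But \eqref{length} gives $|I_{v(a+1)}|\ge|I_{va}|/3>|B|$, which is impossible. This proves the claim, and
$$\mu(B)\le(6e^7+2)\,h(s)\le4(6e^7+2)\,h(|B|).\qedhere$$
\end{proof}

\end{document}
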